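\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\db}{\bar\partial}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\rk}{\operatorname{rk}_{\RR}}

\begin{document}
\title{On the real rank of random ternary forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the real Waring rank of a Gaussian ternary form of degree $d$ exceeds the generic complex rank by a constant factor, with probability exponentially close to $1$. So the generic rank, although always typical, is almost never the rank of a real ternary form of large degree. The proof shows that every short real decomposition of such a form is badly degenerate.
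\end{abstract}
\maketitle

\section{Introduction}

The \emph{real rank} $\rk(f)$ of a real form $f$ of degree $d$ is the least $r$ such that $f=\sum_{i=1}^r\lambda_il_i^d$ with real linear forms $l_i$ and $\lambda_i\in\RR$. A rank is \emph{typical} if it is attained on a nonempty Euclidean open set. The smallest typical rank is the generic complex rank, and no real rank is more than twice as large \cite{BT}. Bernardi, Blekherman and Ottaviani proved that the typical ranks form an interval \cite[Theorem 1.1]{BBO}.

This leaves the question of where in the interval most forms lie. For binary forms the interval ends at $d$ \cite{B}. In contrast, Buczy\'nski and Micha{\l}ek recently showed that all typical ranks of $n\times n\times n$ tensors are asymptotic to the generic rank \cite{BM}. Probabilities of typical ranks have been studied for some special tensor formats \cite{BF,BER}. For ternary forms, the results of \cite{BBO,MMSV} concern degrees at most $7$.

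Ternary forms of degree $d$ have $N=\binom{d+2}2$ coefficients, and their generic rank is $g_d=\lceil N/3\rceil$ for $d\neq2,4$ \cite{AH}. A \emph{Gaussian} (or Kostlan) form is
$$f=\sum_{|\alpha|=d}f_\alpha\binom d\alpha^{1/2}x^\alpha$$
with independent standard normal $f_\alpha$. This is the standard Gaussian distribution on symmetric tensors in $S^d\RR^3$. Our main result is the following.

\begin{theorem}\label{main}
There is $c>0$ such that, for all large $d$, a Gaussian ternary form $f$ of degree $d$ satisfies
$$\rk(f)>(1+c)\,g_d$$
with probability at least $1-e^{-cd^2}$.
\end{theorem}

A semialgebraic set of positive measure has nonempty interior, so \cite[Theorem 1.1]{BBO} gives:

\begin{cor}
For large $d$, every integer between $g_d$ and $(1+c)g_d$ is a typical rank of ternary forms of degree $d$. These quadratically many ranks have total probability at most $e^{-cd^2}$.
\end{cor}

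The proof uses compactness and gives no value for $c$. The exact asymptotics of the rank of a Gaussian form, and of the largest typical rank, are not determined here.

In Section \ref{sec:tangent} we reduce Theorem \ref{main} to a deterministic statement on tangent spaces, in the spirit of Yomdin's quantitative Sard theorem \cite{Y}. Section \ref{sec:pairing} attaches to a decomposition a skew pairing on its ideal. This is an approximate version of Serre's construction of a rank two bundle from points on a surface, see \cite{GH}. In Section \ref{sec:balanced} we choose a metric, modelled on the balanced metrics of \cite{W}, and use a symplectic form on configurations of points, as in \cite{M}. Section \ref{sec:local} proves a density inequality of the kind familiar from sampling theory \cite{L}. These tools are combined in Section \ref{sec:end}.

\section{Tangent Spaces and Real Rank}\label{sec:tangent}

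Let $R_k$ be the space of complex ternary forms of degree $k$, of dimension $N_k$, so that $N=N_d$. Unless otherwise stated, forms are evaluated at unit vectors of $\CC^3$, and $\int$ and $\vol$ refer to the invariant probability measure on the unit sphere. The Bombieri norm is $\|P\|^2=N_k\int|P|^2$. With $\ell_z=\langle\,\cdot\,,z\rangle$ we have $P(z)=\langle P,\ell_z^k\rangle$ and $|P(z)|\le\|P\|$. A Gaussian form is a standard normal vector for this norm, and $\mathbb E|f(z)|^2=1$ for all $z$.

A real decomposition is $f=\sum_{i=1}^r\lambda_i\ell_{z_i}^d$ with $\lambda_i\in\RR$ and $z_i\in S^2\subset\RR^3$. It gives
$$L_f(P):=N\int P\bar f=\sum_i\lambda_iP(z_i)\qquad(P\in R_d).$$
Let $I_k\subset R_k$ be the forms vanishing on $Z=\{z_1,\dots,z_r\}$. For $P\in I_k$ put
$$\psi_i(P)=\lambda_i\nabla P(z_i)\in z_i^\perp\otimes\CC\cong\CC^2,\qquad \psi=(\psi_1,\dots,\psi_r)\colon I_k\to\CC^{2r}.$$

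Let $\phi(s)=\max(0,\min(1,2-20s))$. We call $f$ \emph{spread} if $\int|f|^2<2$ and $\int\phi(|f|)<1/4$. This is an open condition, and it implies that $|f|>1/20$ on a set of volume greater than $3/4$.

\begin{theorem}\label{key}
There is $c>0$ such that the following holds for large $d$. For every real decomposition of a spread form with $r\le(\frac13+c)N$, there is a subspace of $I_d$ of dimension at least $cN$ on which
\begin{equation}\label{small}
\|\psi(P)\|\le\exp(-d^{1/4})\,\|P\|.
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{key}]
The real or the imaginary part of $f(z)$ has variance at least $1/2$, so $\mathbb E\int\phi(|f|)<1/8$. The function $f\mapsto\int\phi(|f|)$ is $20/\sqrt N$-Lipschitz, and $(\int|f|^2)^{1/2}$ is $1/\sqrt N$-Lipschitz. By Gaussian concentration, $f$ is spread with probability at least $1-e^{-c'N}$ for some $c'>0$. The Gaussian density is at most $1$. It therefore suffices to bound the Lebesgue measure of the set $\mathcal A$ of spread forms of rank at most $r=\lfloor(\frac13+c)N\rfloor$.

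For $v=(\lambda,z)\in\RR^{4r}$ let $\Phi(v)=\sum\lambda_i\ell_{z_i}^d\in\RR^N$ and $\Psi(v)=(\Phi(v),|z_1|^2,\dots,|z_r|^2)$. By Sard's theorem we can choose $v_0$ so that the $5r$ equations
$$v-d\Psi(v)^{T}\mu=v_0,\qquad|z_1|^2=\dots=|z_r|^2=1$$
cut out transversally an $N$-dimensional manifold $Y$ of pairs $(v,\mu)\in\RR^{5r+N}$. Let $Y'\subset Y$ be the open set where $\Phi(v)$ is spread. Almost every $f\in\mathcal A$ is a regular value of $\Phi$ on $\RR^r\times(S^2)^r$. Taking a point of its fiber nearest to $v_0$, we see that $f\in\Phi(Y')$.

Since $\psi$ is real, the subspace in Theorem \ref{key} can be taken to be defined over $\RR$. For real $P\in I_d$, the differential of $\langle P,\Phi\rangle$ at the given decomposition is $\sum\psi_i(P)\cdot dz_i$. By Hadamard's inequality, the Jacobian of $\Phi$ on $Y'$ is at most $\exp(-cNd^{1/4})$ times the Jacobian of $(\Phi,z)\colon Y'\to\RR^{N+3r}$.

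The latter is at most the sum of the Jacobians of the projections to coordinate $N$-planes, of which there are at most $2^{N+3r}$. Each projection has its image in a cube of side $2\sqrt{2N}$. By B\'ezout's theorem, each of its fibers has at most $(d+1)^{5r+N}$ regular points. By the area formula, $\mathcal A$ has measure at most $\exp(-cNd^{1/4}+O(N\log d))$. The theorem follows after decreasing $c$.
\end{proof}

The rest of the paper proves Theorem \ref{key}. We may assume that the $z_i$ are distinct points of $\PP^2$, since spreadness is open and the conclusion passes to limits. We fix such a decomposition of a spread form and set
$$e=\lfloor\sqrt d\rfloor,\qquad n=d-2e,\qquad m=d-4e-3,\qquad V=I_n,\qquad M=\exp(d^{1/8}).$$
Note that $N_n=(1-o(1))N$ and $\dim V\ge N_n-r>0$. The letter $C$ denotes absolute constants. No estimate below depends on the size of the $\lambda_i$ or on the distances between the $z_i$.

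\section{A Skew Pairing on the Ideal of a Decomposition}\label{sec:pairing}

We regard sections of $\OO(k)$ on $\PP^2$ as homogeneous functions of degree $k$.

\begin{prop}\label{pairing}
There are a linear map $P\mapsto u_P$ from $V$ to square integrable sections of $\OO(-2e-3)$ that are smooth off $Z$, an alternating bilinear map $w\colon V\times V\to R_m$, and an absolute constant $c_0\ne0$, such that
\begin{equation}\label{w1}
|w(P,P')-(Pu_{P'}-P'u_P)|\le d^C\|P\|\|P'\|\quad\text{off }Z,
\end{equation}
and, for every $h\in R_{4e+3}$ with $\sup|h|\le1$,
\begin{equation}\label{w2}
\Big|c_0\sum_ih(z_i)\,\psi_i(P)\wedge\psi_i(P')-2L_f\big(h\,w(P,P')\big)\Big|\le d^C\|P\|\|P'\|.
\end{equation}
\end{prop}

\begin{proof}
We first record an estimate for $\db$. On sections of $\OO(k)$, the eigenspaces of $\db^*\db$ are the spherical harmonics of bidegree $(p,q)$ with $p-q=k$, and the eigenvalue is a fixed multiple of $q(p+2)$. So the nonzero eigenvalues are bounded below independently of $k$. By duality the same holds on $(0,2)$-forms. Hence taking the minimal primitive of a $\db$-exact form is bounded in $L^2$, uniformly in $k$. This operation commutes with $U(3)$. Call a form \emph{moderate} if its derivatives of each fixed order along $U(3)$, including order zero, are bounded by $d^{O(1)}$. By the Sobolev inequality on $U(3)$, the minimal primitive of a moderate exact form is moderate.

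Identify the canonical bundle with $\OO(-3)$. On smooth sections $\varphi$ of $\OO(d)$, the functionals $\sum\lambda_i\varphi(z_i)$ and $N\int\varphi\bar f$ are $(0,2)$-currents $T$ and $\alpha$ with values in $\OO(-d-3)$. The form $\alpha$ is moderate because $\|f\|^2<2N$. The two currents agree on $R_d$, so $T-\alpha=\db\eta$ by Serre duality. We can take $\eta$ smooth off $Z$ and equal to $\lambda_iB$ plus a smooth form near $z_i$. Here
$$B=c_1(\bar\zeta_1d\bar\zeta_2-\bar\zeta_2d\bar\zeta_1)/|\zeta|^4$$
is the Bochner--Martinelli form, in the affine coordinates $\zeta$ given by an oriented real orthonormal frame starting with $z_i$.

Let $P,P'\in V$ have norm $1$. The form $P\alpha$ annihilates $R_{2e}$, so it has a moderate minimal primitive $a_P$. Since $PT=0$, the current $P\eta+a_P$ is closed. As $\OO(-2e-3)$ has $H^0=H^1=0$, there is a unique $u_P$ with
$$\db u_P=P\eta+a_P.$$
Near $z_i$ write $P=\zeta_1P_1+\zeta_2P_2$ with $P_1,P_2$ holomorphic. Direct differentiation shows that
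\begin{equation}\label{local}
u_P=c_1\lambda_i(P_1\bar\zeta_2-P_2\bar\zeta_1)/|\zeta|^2+\text{smooth}.
\end{equation}
In particular $u_P\in L^2$.

The section $W=Pu_{P'}-P'u_P$ of $\OO(m)$ satisfies $\db W=Pa_{P'}-P'a_P$, which is moderate. So $W$ is smooth, and it differs from its orthogonal projection $w(P,P')$ onto $R_m$ by a moderate section. This proves \eqref{w1}.

By \eqref{local}, $\lambda_iW(z_i)=c_0\,\psi_i(P)\wedge\psi_i(P')$ with $c_0=-c_1$. Integrating by parts twice on $\PP^2$, we get
\begin{align*}
\sum_i\lambda_ih(z_i)W(z_i)&=\int_{\PP^2}hW\alpha+\int_{\PP^2}h\,\eta\wedge(Pa_{P'}-P'a_P)\\
&=\int_{\PP^2}hW\alpha+\int_{\PP^2}h\big((\db u_P-a_P)\wedge a_{P'}-(\db u_{P'}-a_{P'})\wedge a_P\big)\\
&=2\int_{\PP^2}hW\alpha-2\int_{\PP^2}h\,a_P\wedge a_{P'}.
\end{align*}
Together with \eqref{w1} this gives \eqref{w2}.
\end{proof}

\section{Balanced Norms}\label{sec:balanced}

The pairing $w$ can be enormous. We enlarge the norm on $V$ so as to bound $F=w/M$. Given a measurable function $\tau\ge1$ and a measurable section $\gamma$ of $\OO(-d-3)$, define
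$$g_P=u_P/M-\gamma P,\qquad\xi_z(P)=\big(\tau P,\ \tau^{-1}g_P\big)(z)\in\CC^2,\qquad\|P\|_*^2=N_n\int|\xi_z(P)|^2.$$
Then $\|P\|\le\|P\|_*$, and \eqref{w1} becomes
\begin{equation}\label{det}
F(P,P')=Pg_{P'}-P'g_P+\text{error}=\det(\xi(P),\xi(P'))+\text{error},
\end{equation}
with an error of at most $d^CM^{-1}\|P\|\|P'\|$. By Cauchy--Schwarz,
\begin{equation}\label{L1}
N_n\int|F(P,P')|\le(1+o(1))\|P\|_*\|P'\|_*.
\end{equation}

\begin{lemma}\label{balanced}
We can choose $\tau,\gamma$ so that $\|\cdot\|_*$ is finite and the following holds almost everywhere, with adjoints taken for $\|\cdot\|_*$:
$$\xi_z\xi_z^*=\operatorname{diag}(x(z),y(z)),\qquad y\le x\le1,\qquad y\le\tfrac14+o(1),\qquad x=y\ \text{ where }\tau>1.$$
\end{lemma}

\begin{proof}
Let $\mathrm{ev}_z,u_z\in V^*$ be the functionals $P\mapsto P(z)$ and $P\mapsto u_P(z)$. For a positive definite Hermitian form $A$ on $V^*$ consider
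$$\mathcal E(A)=N_n\int\min_{\tau\ge1,\ \gamma\in\CC}\Big(\tau^2|\mathrm{ev}_z|_A^2+\tau^{-2}|u_z/M-\gamma\,\mathrm{ev}_z|_A^2\Big)-\log\det A.$$
For almost all $z$ we have $\mathrm{ev}_z\ne0$, and the minimum is attained. The optimal $\gamma$ makes the two functionals orthogonal. The optimal $\tau$ makes the first summand at least the second, with equality if $\tau>1$.

The integral is finite and concave in $A$, hence continuous, and $\mathcal E(A)\ge\Tr A-\log\det A$ in a Bombieri orthonormal basis. So $\mathcal E$ has a minimizer $A$. Take the optimal $\tau,\gamma$ for $A$, and let $H$ be the resulting form $\|\cdot\|_*^2$. It is finite because $\Tr(AH)$ is. For every $A'$ we have
$$\Tr(A'H)-\log\det A'\ge\mathcal E(A')\ge\mathcal E(A),$$
with equality at $A'=A$. Hence $A=H^{-1}$, so $A$ gives the norm dual to $\|\cdot\|_*$. This proves that $\xi_z\xi_z^*$ is diagonal, that $y\le x$, and that $x=y$ where $\tau>1$.

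Averaging $G\in R_m$ over the stabilizer of $z$ in $U(3)$ gives $G(z)\ell_z^m$. Therefore
\begin{equation}\label{submean}
N_n\int|G|\ge|G(z)|\,N_n\int|\ell_z|^m=\frac{8N_n}{(m+2)(m+4)}|G(z)|=(4+o(1))|G(z)|.
\end{equation}
Apply this to $G=F(P,P')$, where $P,P'$ are $*$-unit vectors with $|\det(\xi_zP,\xi_zP')|=\sqrt{xy}$. By \eqref{det} and \eqref{L1} we get $y\le\sqrt{xy}\le\frac14+o(1)$. Finally, $x\le1$ where $\tau=1$, because $|P(z)|\le\|P\|_*$.
\end{proof}

We fix this choice. For a subspace $E\subset V$ with a $*$-orthonormal basis $(P_\nu)$, let
$$\kappa_E(z)=\sum_\nu|\xi_z(P_\nu)|^2,\qquad p_E(z)=\sum_\nu|P_\nu(z)|^2\le1.$$
Then $\int\kappa_E=\dim E/N_n$ and $\tau^2=x/p_V\le1/p_V$. Moreover,
\begin{equation}\label{kappa}
\kappa_E\le\tfrac14+p_E+o(1)\ \text{ where }\tau=1,\qquad\kappa_E\le\tfrac12+o(1)\ \text{ where }\tau>1.
\end{equation}

\begin{lemma}\label{symplectic}
There is $V_0\subset V$ of codimension at most $r$ on which $\|\psi(P)\|\le M\|P\|_*$.
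\end{lemma}

\begin{proof}
Let $Q$ be the sum of the squares of the three variables. By a union bound there is a real unit linear form $\ell$ with $|\ell(z_i)|\ge1/(2r)$ for all $i$. Put $h=Q^{2e}\ell^3$ and $\beta(v,v')=\sum h(z_i)\,v_i\wedge v_i'$ on $\CC^{2r}$. By \eqref{w2} and \eqref{L1},
$$|\beta(\psi P,\psi P')|\le d^CM\|P\|_*\|P'\|_*.$$
Let $D\subset\CC^{2r}$ be the image of the span of the singular vectors of $\psi$, for $\|\cdot\|_*$, with singular value above $M$. Then $\beta$ has norm at most $d^C/M$ on $D$.

Write $\beta(v,v')=\langle v',\mathcal Jv\rangle$, where $\mathcal J$ is antilinear and $\|\mathcal Jv\|\ge(2r)^{-3}\|v\|$. If $\dim D>r$, some nonzero $v\in D$ has $\mathcal Jv\in D$. Then $\beta(v,\mathcal Jv)\ge(2r)^{-3}\|v\|\|\mathcal Jv\|$, which is impossible for large $d$.
\end{proof}

We now use that the points are real. For a complex unit vector $z$, the maximum of $|\ell_z|^2$ on $S^2$ is $(1+|Q(z)|)/2$. The set $\mathcal G=\{|Q|\le1-d^{-1/8}\}$ has volume $1-o(1)$, and
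\begin{equation}\label{real}
|\ell_z(z_i)|^{2e}\le\exp(-d^{3/8}/3)\qquad\text{for }z\in\mathcal G\text{ and all }i.
\end{equation}

\begin{lemma}\label{gain}
If $\|\psi(P)\|\le M^2\|P\|$ on a subspace $E\subset V$, then \eqref{small} holds on a subspace of $I_d$ of dimension at least $\dim E-o(N)$.
\end{lemma}

\begin{proof}
Here all norms are Bombieri norms. Let $\pi_E$ be the projection of $R_n$ onto $E$, let $T_z\colon R_n\to R_d$ be multiplication by $\ell_z^{2e}$, and put
$$S=N_{2e}\int_{\mathcal G}T_z\pi_ET_z^*.$$
The operator $N_{2e}\int T_zT_z^*$ commutes with $U(3)$ and has trace $N$, so it is the identity. Thus $0\le S\le1$. The full integral $N_{2e}\int T_z\pi_ET_z^*$ has trace $N\dim E/N_n$, and the complement of $\mathcal G$ contributes at most $N(1-\vol\mathcal G)$. So $\Tr S\ge\dim E-o(N)$.

The range of $S$ lies in $I_d$, and $\psi_i(T_zP)=\ell_z(z_i)^{2e}\psi_i(P)$. By \eqref{real},
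$$\Tr(\psi S\psi^*)\le d^CM^4\exp(-2d^{3/8}/3).$$
The eigenvectors of $S$ with eigenvalue at least $1/N$ span a space of dimension at least $\Tr S-1$. The projection onto this space is at most $NS$, so \eqref{small} holds on it.
\end{proof}

\section{Local Limits and Densities}\label{sec:local}

On $\CC^2$ let $d\zeta$ be Lebesgue measure divided by $\pi^2$, so that the bidisc $D_\rho$ of radius $\rho$ has measure $\rho^4$. We use two standard facts on plurisubharmonic (psh) functions \cite{H}. A family that is locally bounded above and converges in measure to a finite function converges in $L^1_{\rm loc}$. If its limit $q$ is continuous, the family is at most $q+o(1)$ on compact sets (Hartogs' lemma).

\begin{lemma}\label{count}
For large $\rho$, let $\mathcal H_\rho$ be a Hilbert space of holomorphic functions on $D_{3\rho}$ whose reproducing kernel has diagonal $k_\rho$. Let $\mu_\rho\ge0$ satisfy $k_\rho\mu_\rho\le1$ and $\int|\varphi|^2\mu_\rho\,d\zeta\le\|\varphi\|^2$ on $\mathcal H_\rho$. Suppose that
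$$\rho^{-2}\log k_\rho(\rho\zeta)\longrightarrow q(\zeta)=a_1|\zeta_1|^2+a_2|\zeta_2|^2\quad\text{in }L^1_{\rm loc}(D_3),$$
with $0\le a_i\le1$. Then $\limsup\rho^{-4}\int_{D_\rho}k_\rho\mu_\rho\,d\zeta\le a_1a_2$.
\end{lemma}

\begin{proof}
Fix $0<\delta<1/2$ and call an exponent of $\zeta_i$ \emph{large} if it is at least $(a_i+\delta)\rho^2$. Let $\mathcal H'\subset\mathcal H_\rho$ consist of the functions all of whose Taylor monomials have a large exponent. Its codimension is at most $(a_1+\delta)(a_2+\delta)\rho^4+O(\rho^2)$.

By Hartogs' lemma, unit vectors $\varphi\in\mathcal H'$ satisfy $|\varphi(\rho\zeta)|^2\le e^{\rho^2(q(\zeta)+o(1))}$ on $D_2$. For $\zeta\in D_1$, bound each Taylor term by Cauchy's estimate. Use the radius $\sqrt{1+\delta}\,|\zeta_i|$ in a variable with a large exponent, and $|\zeta_i|$ otherwise. A large exponent $(a_i+\delta)\rho^2+s$ improves the bound on the squared term by the factor
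$$e^{a_i\delta\rho^2}(1+\delta)^{-(a_i+\delta)\rho^2-s}\le e^{-\delta^2\rho^2/4}(1+\delta)^{-s}.$$
Summing, we see that the kernel diagonal $k'$ of $\mathcal H'$ satisfies $k'(\rho\zeta)\le e^{\rho^2(q(\zeta)-\delta^2/4+o(1))}$ on $D_1$.

So $k'/k_\rho$, which is at most $1$, tends to $0$ in measure after rescaling. Hence $\int_{D_\rho}k'\mu_\rho\,d\zeta=o(\rho^4)$. Each member of an orthonormal basis of the complement of $\mathcal H'$ adds at most $1$ to the integral. Now let $\delta\to0$.
\end{proof}

\begin{prop}\label{density}
Consider a sequence of decompositions with $d\to\infty$ and $\dim V\ge(\frac23-o(1))N$. Let $V_1\subset V$ have dimension at least $(\frac13-o(1))N$, with $\|P\|\le M^{-1}\|P\|_*$ on $V_1$. Then for every $0<\delta<1/2$,
$$\limsup_{d\to\infty}\ \vol\{\kappa_{V_1}>\tfrac12-\delta\}>\tfrac35.$$
\end{prop}

\begin{proof}
Put $\varepsilon=\delta/100$. We pass to subsequences freely.

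\emph{Step 1: splitting $V$.} Diagonalize $\|\cdot\|^2$ with respect to $\|\cdot\|_*^2$ on the $*$-orthogonal complement of $V_1$. The eigenvalues lie in $[0,1]$, and we may assume that their counting measures, divided by $N$, converge. So there are a fixed $t\in(0,1)$ and numbers $t_d\to0$ such that at most $\varepsilon N$ eigenvalues lie in $(t_d,t)$. Let $J$ be the span of the eigenvectors with eigenvalue at least $t$. Let $K$ be spanned by $V_1$ and the eigenvectors with eigenvalue at most $t_d$. Then $\int p_K=o(1)$.

Let $b$ run through a Bombieri orthonormal basis of $J$, and $\sigma$ through a $*$-orthonormal basis of $K$. Put
$$j=\sum_b|b|^2\le1,\qquad\kappa=\kappa_K,\qquad\kappa_1=\kappa_{V_1}\le\kappa,\qquad\omega=\tau^{-2},$$
and let $\chi$ be the indicator function of $\{\kappa_1>\frac12-\delta\}$. Counting dimensions,
\begin{equation}\label{mass}
\int(j+\kappa+\kappa_1)\ge1-\varepsilon-o(1),\qquad\int\kappa_1\ge\tfrac13-o(1).
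\end{equation}
Since $p_V\ge tj$, we also have
\begin{equation}\label{gbound}
\tau^2\le\frac1{tj},\qquad\sum_\sigma|g_\sigma|^2\le\frac1{tj},\qquad\sum_b|g_b|^2\le\frac1{t^2j}.
\end{equation}

\emph{Step 2: a stationary limit.} For $U\in U(3)$, pull back along $\zeta\mapsto U(1,\zeta/\sqrt n)$ the bounded functions $\kappa,\kappa_1,\omega,\chi,p_K$ on $\PP^2$ and the homogeneous kernels
$$\Pi=\sum_bb\otimes\bar b,\qquad\Theta=\sum_{\sigma,b}F(\sigma,b)\otimes\overline{F(\sigma,b)}.$$
In this chart the measure $N_n\vol$ tends to $d\zeta$. Both kernels are positive semidefinite, and holomorphic in the first variable and in the conjugate of the second. Their diagonals are at most $Ct^{-1}e^{|\zeta|^2}$, by \eqref{det} and Lemma \ref{balanced}. So these data lie in a compact metrizable space, with locally uniform convergence for kernels and weak-$*$ convergence for functions.

The group $\CC^2$ acts on this space. It acts on functions by translation, and on kernels through $\varphi(\zeta)\mapsto e^{-\langle\zeta,a\rangle-|a|^2/2}\varphi(\zeta+a)$. Multiplying $U$ on the right by
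$$\exp\frac1{\sqrt n}\begin{pmatrix}0&-a^*\\a&0\end{pmatrix}$$
induces the action of $a$, up to an error that tends to $0$ uniformly in $U$; here we use $m/n\to1$. Hence, for Haar distributed $U$, the laws of the data converge along a subsequence to an invariant law.

We keep the same letters for the limiting data, with $j(\zeta)=\Pi(\zeta,\zeta)e^{-|\zeta|^2}$. Almost surely $p_K=0$, and the datum is a limit of data of finite degree. Along such a sequence $p_K\to0$ in $L^1_{\rm loc}$, since $p_K\ge0$. By \eqref{kappa}, the limit satisfies
\begin{equation}\label{half}
\kappa\le\tfrac12,\qquad\kappa_1\le\tfrac12-\delta+\delta\chi.
\end{equation}

\emph{Step 3: limits with $\Pi\ne0$.} The Hilbert space of entire functions with kernel $\Pi$ embeds contractively in $L^2(e^{-|\zeta|^2}d\zeta)$, because Bessel's inequality passes to the limit. Let $\Delta$ be an entire function defining the common divisor of its elements. Then $\Pi(\zeta,\zeta)/|\Delta|^2$ vanishes only on a discrete set.

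In finite degree let $\Gamma=\sum_\sigma g_\sigma\otimes\bar g_\sigma$. By \eqref{det} and \eqref{gbound},
$$\sum_{\sigma,b}|F(\sigma,b)+b\,g_\sigma|^2\le\frac{2p_K}{t^2j}+o(1).$$
So, over the open set where the limit $j$ is positive, $\Gamma$ stays locally bounded and converges in measure to $\Theta/\Pi$. This holds both for pairs of points and on the diagonal. Call the limit $\Gamma$ as well. Being meromorphic and locally bounded, it is a positive semidefinite holomorphic kernel on $\{j>0\}$, and $\Gamma(\zeta,\zeta)\le1/(tj)$.

In finite degree, $\kappa=\tau^2p_K+\omega\Gamma(z,z)$ and $\omega\Gamma(z,z)\le y$. Therefore the limit satisfies
$$\kappa=\omega\,\Gamma(\zeta,\zeta)\le\tfrac14\quad\text{almost everywhere}.$$
The map $\sigma\mapsto g_\sigma$ is a contraction into $L^2(\omega N_n\vol)$. Tested against bounded functions of compact support in $\{j>0\}$, the corresponding Bessel inequality passes to the limit. Thus the Hilbert space with kernel $\Gamma$ embeds contractively in $L^2(\omega\,d\zeta)$. For $g$ in this space, $g\Delta$ is locally bounded off a discrete set. By the extension theorems of Riemann and Hartogs, $g\Delta$ is entire.

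\emph{Step 4: the density inequality.} Fix an ergodic component of the limiting law on which $\Pi\neq0$, and denote mean values by bars. We claim that
\begin{equation}\label{BM}
\bar j+3\bar\kappa\le1.
\end{equation}
This is clear if $\Gamma=0$, so assume $\Gamma\ne0$. Put $u=\log\Pi(\zeta,\zeta)$ and $v=\log|\Delta|^2$, and write $\varphi_\rho(\zeta)=\rho^{-2}\varphi(\rho\zeta)$. All limits in this step hold almost surely as $\rho\to\infty$.

The fields $\log j$ and $\log\Gamma(\zeta,\zeta)$ are stationary and finite almost everywhere. By the ergodic theorem their rescalings tend to $0$ in measure. As $u_\rho$ is psh and at most $|\zeta|^2$, we get $u_\rho\to|\zeta|^2$ in $L^1_{\rm loc}$.

The current $dd^cv$ is stationary and $0\le dd^cv\le dd^cu$. So the currents $dd^cv_\rho$ have locally bounded mass. By the ergodic theorem they converge to $dd^cq$ for a deterministic Hermitian form $q$ with $0\le q\le|\zeta|^2$. After a unitary change of coordinates, $q=a_1|\zeta_1|^2+a_2|\zeta_2|^2$. Convergent closed positive $(1,1)$-currents have convergent local potentials. Hence, multiplying $\Delta$ on $D_{3\rho}$ by a holomorphic unit depending on $\rho$, we may assume that $v_\rho\to q$ in $L^1_{\rm loc}(D_3)$.

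Apply Lemma \ref{count} to the kernel $\Pi/(\Delta\otimes\bar\Delta)$ with weight $|\Delta|^2e^{-|\zeta|^2}$. The rescaled logarithm of its diagonal is $u_\rho-v_\rho$, so
$$\bar j\le(1-a_1)(1-a_2).$$
Next consider the kernel $(\Delta\otimes\bar\Delta)\Gamma$ with weight $\omega/|\Delta|^2$. The rescaled logarithm of its diagonal is psh and tends to $q$ in measure. It is at most $v_\rho+|\zeta|^2-u_\rho+o(1)$, so it is locally bounded above by the submean inequality. Lemma \ref{count} gives $\bar\kappa\le a_1a_2$.

By Cauchy--Schwarz, $\bar j^{1/2}+\bar\kappa^{1/2}\le1$. Since $\bar\kappa\le\frac14$, we obtain $\bar j\le1-2\bar\kappa^{1/2}+\bar\kappa\le1-3\bar\kappa$. This is \eqref{BM}.

\emph{Step 5: conclusion.} On components with $\Pi\ne0$, inequality \eqref{BM} and $\kappa_1\le\kappa$ give $\bar j+\bar\kappa+\bar\kappa_1\le1-\bar\kappa_1$. On components with $\Pi=0$, \eqref{half} gives $\bar j+\bar\kappa+\bar\kappa_1\le1-\delta(1-\bar\chi)$. Comparing with \eqref{mass}, we find
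$$\mathbb E[\bar\kappa_1;\ \Pi\ne0]\le\varepsilon,\qquad\mathbb E[1-\bar\chi;\ \Pi=0]\le\varepsilon/\delta.$$
As $\mathbb E\bar\kappa_1\ge\frac13$ and $\kappa_1\le\frac12$, the event $\Pi=0$ has probability at least $\frac23-2\varepsilon$. Therefore $\mathbb E\bar\chi\ge\frac23-2\varepsilon-\varepsilon/\delta>\frac35$.
\end{proof}

\section{Decompositions of Nearly Generic Length}\label{sec:end}

\begin{proof}[Proof of Theorem \ref{key}]
Suppose that the theorem fails. Then there is a sequence of decompositions of spread forms, with $d\to\infty$ and $r\le(\frac13+o(1))N$, for which \eqref{small} holds only on subspaces of dimension $o(N)$.

We have $\dim V\ge(\frac23-o(1))N$, so the space $V_0$ of Lemma \ref{symplectic} has dimension at least $(\frac13-o(1))N$. By Lemma \ref{gain}, any subspace of $V_0$ on which $\|P\|\ge M^{-1}\|P\|_*$ has dimension $o(N)$. So there is $V_1\subset V_0$ as in Proposition \ref{density}. By a diagonal argument, along a subsequence there are sets $\Sigma\subset\mathcal G$ with
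$$\vol\Sigma\ge\tfrac12,\qquad\kappa_{V_1}\ge\tfrac12-o(1)\ \text{ on }\Sigma.$$

From now on restrict $\xi_z$ to $V_1$. By \eqref{kappa} we have $\tau>1$ on $\Sigma$. Lemma \ref{balanced} then shows that both eigenvalues of $\xi_z\xi_z^*$ are $\frac14+o(1)$ there. For $z\in\Sigma$, let $P_1,P_2$ be a $*$-orthonormal basis of the image of $\xi_z^*$, and put $F_z=F(P_1,P_2)$. We choose the phase so that $F_z(z)>0$. Uniformly on $\Sigma$,
$$F_z(z)=\tfrac14+o(1),\qquad N_n\int|F_z|\le1+o(1).$$

Thus $F_z$ is nearly extremal in \eqref{submean}. We claim that, uniformly on $\Sigma$,
\begin{equation}\label{peak}
N\int|F_z-\tfrac14\ell_z^m|=o(1).
\end{equation}
Indeed, rescale at any sequence of points of $\Sigma$ as in Step 2 above. By \eqref{submean} the functions form a normal family. Any limit $G$ is entire, with $G(0)=\frac14$ and $\int|G|e^{-|\zeta|^2/2}d\zeta\le1$. Since $\int Ge^{-|\zeta|^2/2}d\zeta=4G(0)=1$, we have $G=|G|$, so $G\equiv\frac14$. This limit accounts for all of the $L^1$ mass, which proves \eqref{peak}.

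Now apply \eqref{w2} to $P_1,P_2$ with $h=\ell_z^{4e+3}$. We have $\|\psi(P_i)\|\le M$, and $h$ is small on $Z$ by \eqref{real}. It follows that $L_f(hF_z)=o(1)$. On the other hand, $L_f(h\ell_z^m)=L_f(\ell_z^d)=\overline{f(z)}$. So for every fixed $\Lambda$, by \eqref{peak},
\begin{equation}\label{last}
\tfrac14|f(z)|\le o(1)+N\int_{|f|>\Lambda}\big(|F_z|+\tfrac14|\ell_z|^m\big)|f|\qquad(z\in\Sigma).
\end{equation}

We integrate this over $z\in\Sigma$. The projection of $V_1$ onto the span of $P_1,P_2$ is at most $5\xi_z^*\xi_z$. By \eqref{det}, for almost every $z'$,
$$|F_z(z')|\le\tfrac52\Tr(\xi_{z'}\xi_z^*\xi_z\xi_{z'}^*)+d^C/M.$$
Since $N_n\int\xi_z^*\xi_z\,dz$ is the identity, we get $N\int_\Sigma|F_z(z')|\,dz\le\frac52\kappa_{V_1}(z')+o(1)\le2$. Also $\frac N4\int|\ell_z(z')|^m\,dz\le2$. Hence \eqref{last} gives
$$\frac14\int_\Sigma|f|\le o(1)+4\int_{|f|>\Lambda}|f|\le o(1)+\frac8\Lambda.$$
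But $f$ is spread and $\vol\Sigma\ge\frac12$, so $\int_\Sigma|f|\ge\frac1{80}$. For large $\Lambda$ this is a contradiction.
\end{proof}

This completes the proof of Theorem \ref{main}.

\end{document}
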